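\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,geometry,hyperref}

\newcommand{\A}{\mathbb{A}}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Xan}{X^{\mathrm{an}}}
\newcommand{\Xdiv}{X^{\mathrm{div}}}
\newcommand{\vtr}{v_{\mathrm{triv}}}
\newcommand{\e}{\varepsilon}
\newcommand{\f}{\varphi}
\newcommand{\p}{\psi}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\D}{\Delta}
\DeclareMathOperator{\en}{E}
\DeclareMathOperator{\jj}{J}
\DeclareMathOperator{\ess}{S}
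\DeclareMathOperator{\MA}{MA}
\DeclareMathOperator{\PL}{PL}
\DeclareMathOperator{\PSH}{PSH}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\divi}{div}
\DeclareMathOperator{\charac}{char}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Fr}{Fr}

\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem*{thmA}{Theorem A}

\title{The non-Archimedean Calabi--Yau theorem via concave transforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Boucksom and Jonsson that compares functions and measures of finite energy on a polarized variety over a trivially valued field. The Hodge index theorem, mixed Monge--Amp\`ere measures and iterated Cauchy--Schwarz estimates are replaced by two facts: the energy is a polynomial of bounded degree, and it is the mean value of a concave function on any Okounkov body. On a smooth variety, in any characteristic, the solution is built directly from a maximizing sequence.
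\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

This note contains a short proof of the finite energy Calabi--Yau theorem over a trivially valued field, due to Boucksom and Jonsson~\cite[Theorem~A]{BJ22}. The theorem allows one to pass between potentials and measures, and is a basic tool in the non-Archimedean approach to K-stability.

\subsection*{The main theorem}
Let $X$ be an integral projective variety of dimension $n\ge1$ over an algebraically closed, trivially valued field $k$, and let $L$ be an ample line bundle on $X$. Each element $\f$ of the set $\cH$ of Fubini--Study functions on the Berkovich space $\Xan$ has an energy $\en(\f)$ and a Monge--Amp\`ere measure $\MA(\f)$, both given by intersection numbers. The decreasing limits of such functions along which $\en$ stays bounded form a space $\cE^1$. The Radon probability measures $\mu$ for which
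$$
\en^\vee(\mu):=\sup_{\f\in\cH}\Big(\en(\f)-\int\f\,\mu\Big)
$$
is finite form a space $\cM^1$. Both carry a \emph{strong topology}; the definitions are recalled in~\S\ref{sec:setup}.

\begin{thmA}
For the strong topologies, there is exactly one continuous map $\MA\colon\cE^1\to\cM^1$ extending the Monge--Amp\`ere operator on $\cH$. It induces a homeomorphism of $\cE^1/\R$ onto a dense subset of $\cM^1$. If $X$ is smooth, this subset is all of $\cM^1$.
\end{thmA}

In~\cite{BJ22}, the last assertion also assumes $\charac k=0$ or $n\le2$. That restriction was recently removed in~\cite{FHX26}, and it plays no role here. We also cover real ample classes.

\subsection*{Strategy of the proof}
As usual, we solve $\MA(\f)=\mu$ by maximizing $\en(\f)-\int\f\,\mu$. The estimates are phrased in terms of the midpoint defect
$$
\theta(\f,\f'):=\en\big(\tfrac12(\f+\f')\big)-\tfrac12\big(\en(\f)+\en(\f')\big),
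$$
which is small when $\f$ and $\f'$ are both almost maximizers.

\subsubsection*{The defect controls potentials}
Given a divisorial valuation $v$, choose an Okounkov body whose first coordinate records $v$. Each $\f\in\cH$ defines a concave function $G_\f$ on this body. Its mean value is $\en(\f)$, and $\f(v)$ is a value of its Legendre transform. Multiplication of sections gives
$$
2\,G_{(\f+\f')/2}(x)\ge G_\f(x+y)+G_{\f'}(x-y).
$$
Taking $y=0$ shows that $\en$ is concave. Varying $y$ shows that, in the limit $\theta\to0$, the two concave functions have the same gradient. This yields the injectivity of $\MA$ and the continuity of its inverse.

\subsubsection*{The defect controls measures}
On a simplex with vertices in $\cH$, the energy is a concave polynomial of degree at most $n+1$. Its Hessian is therefore bounded in terms of its values. One application of Cauchy--Schwarz to this Hessian bounds $\MA(\f)-\MA(\f')$ by $\theta^{1/2}$, and this is enough to extend $\MA$ continuously.

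\subsubsection*{Maximizing sequences}
A Siu-type count of sections shows that the Monge--Amp\`ere measures of a maximizing sequence converge to $\mu$. The sequence itself converges at divisorial points, by the first step. When $X$ is smooth, an explicit formula involving multiplier or test ideals on $X$ writes its limit as a decreasing limit in $\cH$.

\medskip
Apart from textbook material, the proof relies on the equidistribution theorem of Boucksom and Chen~\cite{BC11}, and on the basic properties of multiplier and test ideals. No result of~\cite{BJ22} enters the proof of Theorem~A.

\subsection*{Relation to earlier work}
The variational method comes from~\cite{BBGZ13,BFJ15}, and the use of maximizing nets from~\cite{BJ22}. The proof in~\cite{BJ22} develops an energy pairing and mixed Monge--Amp\`ere measures on $\cE^1$. It obtains two quasi-metrics from the Hodge index theorem, through an iteration of the Cauchy--Schwarz inequality that goes back to~\cite{Blo03}. It draws on the determinant norms of~\cite{BE21,BGM22}, and deduces existence from the envelope property. The part concerning measures was later streamlined in~\cite{BJ23}, with the same Hodge-type inequality and iteration at its core. None of these tools is needed below. In exchange, our stability statement is qualitative, whereas the cited papers give H\"older estimates.

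The closest work in method is that of Reboulet and Wu~\cite{RW26}. For big classes in characteristic zero, and measures supported on finitely many quasimonomial valuations, they solve the equation using Okounkov bodies, and derive uniqueness from the Brunn--Minkowski inequality. Theorem~\ref{thm:strict} is in the same spirit, but it is a stability result, uniform on sets of bounded energy. Together with Lemma~\ref{lem:poly}, this is what gives access to all of $\cM^1$ and to the strong topologies.

Several other ingredients are adaptations of known ideas. The description of the energy by concave transforms is due to~\cite{BC11,WN12}, and Okounkov bodies were used to prove Hodge-type inequalities in~\cite{LM09,Yua09}. Proposition~\ref{prop:siu} follows the proof of Siu's inequality, in the manner of~\cite{Yua08,BGM22}. Section~\ref{sec:exist} is a form of Demailly regularization~\cite{Dem92}, brought to this subject in~\cite{BFJ16,GJKM19}. Resolution of singularities was avoided in~\cite{FHX26} by using test ideals on $X\times\A^1$, and the trace estimate in Lemma~\ref{lem:mult} appears there. Building on~\cite{Wu26}, that paper proves the envelope property, and hence surjectivity, for all unibranch varieties. We do not reprove this extension.

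\subsection*{Organization}
Section~\ref{sec:setup} fixes definitions. Sections~\ref{sec:concave} and~\ref{sec:estimates} contain the estimates on $\cH$. Theorem~A is deduced in Section~\ref{sec:MA}, except for surjectivity, which is proved in Section~\ref{sec:exist}. Section~\ref{sec:real} treats real classes.

\subsection*{Notation}
We set $V:=(L^n)$ and $R_m:=H^0(X,mL)$, and denote by $X^\nu$ the normalization of $X$. Pullbacks of $L$ are still written $L$. The symbol $\lesssim$ means inequality up to a factor depending only on $n$.

\section{Functions, models and energy}\label{sec:setup}
This section recalls the objects that appear in Theorem~A, and their immediate properties.

\subsection{Fubini--Study and psh functions}
The points of the compact space $\Xan$ are the semivaluations on $X$ that are trivial on $k$. The subset $\Xdiv$ consists of the valuations $c\ord_F$, where $F$ is a prime divisor on a normal projective birational model of $X$ and $c\in\Q_{\ge0}$. The case $c=0$ is the trivial valuation $\vtr$. For $s\in R_m$, set $\log|s|(v):=-v(s)\le0$.

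The set $\cH=\cH(L)$ consists of the continuous functions
\begin{equation}\label{eq:FS}
\f=m^{-1}\max_i\{\log|s_i|+\la_i\},
\end{equation}
where the $s_i\in R_m\setminus\{0\}$ are finitely many sections with no common zero, and $\la_i\in\Q$. Note that $\sup\f=\f(\vtr)=m^{-1}\max_i\la_i$. The set $\cH$ contains $0$, and is stable under finite maxima, rational convex combinations and addition of rational constants. It separates points because $L$ is ample. Its $\Q$-span $\PL$ is a lattice, and is thus dense in $C^0(\Xan)$ by the Stone--Weierstrass theorem.

A function $\f\not\equiv-\infty$ belongs to $\PSH$ if it is the pointwise limit of a decreasing net $(\f_j)$ in $\cH$. We call $(\f_j)$ an \emph{approximating net}. Along such a net, $\sup\f_j\to\sup\f=\f(\vtr)$, and $\int\f_j\,\mu\to\int\f\,\mu$ for every Radon measure $\mu$~\cite[Proposition~7.12]{Fol99}. The \emph{weak topology} of $\PSH$ is that of pointwise convergence on $\Xdiv$.

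\subsection{Models}
Let $\varpi$ be the coordinate on $\P^1$. By a \emph{model} we mean a normal projective $\Gm$-variety $\cX$ with an equivariant birational morphism to $X\times\P^1$ that is the normalization over $\P^1\setminus\{0\}$. Write the fiber over $0$ as $\cX_0=\sum_Zb_ZZ$. The restriction $v_Z$ of $b_Z^{-1}\ord_Z$ to $k(X)$ lies in $\Xdiv$~\cite[Lemma~4.1]{BHJ17}, and one of the $v_Z$ is $\vtr$. Every $v\in\Xan$ is the restriction of a semivaluation $w$ on $\cX$ with $w(\varpi)=1$, for instance a lift of its Gauss extension.

Take $\f$ as in~\eqref{eq:FS}. After raising the $s_i$ to a power, we may assume $\la_i\in\Z$. On $X\times\A^1$, the rational sections $s_i\varpi^{-\la_i}$ generate $\fa\otimes mL$, for a fractional ideal $\fa$ that is trivial away from $\varpi=0$. If $\cX$ dominates the blowup of $\fa$, then $\fa\cdot\cO_\cX=\cO_\cX(mD_\f)$ for a $\Q$-Cartier divisor $D_\f$ supported in $\cX_0$. The class $L+D_\f$ is semiample over $\A^1$, and $w(D_\f)=\f(v)$ for $v,w$ as above.

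By linearity, each $f\in\PL$ gives rise, on all sufficiently high models, to a $\Q$-Cartier divisor $D_f$ such that
\begin{equation}\label{eq:Df}
w(D_f)=f(v),\quad\text{and in particular}\quad D_f=\sum_Zb_Zf(v_Z)Z.
\end{equation}
We then say that $\cX$ \emph{determines} $f$.

\begin{lem}\label{lem:max}
Assume that $\cX$ determines $f\in\PL$. If $\f=m^{-1}\log|s|$ with $s\in R_m\setminus\{0\}$, or if $\f\in\PSH$, then
$$
\sup_{\Xan}(\f-f)=\max_Z(\f-f)(v_Z).
$$
In particular, two functions in $\PSH$ that agree on $\Xdiv$ are equal.
\end{lem}
\begin{proof}
In the first case, let $c\in\Q$ be the right-hand side. The $\Q$-Cartier divisor $\divi(s)+mD_f+mc\,\cX_0$ on the normal variety $\cX$ is effective. Evaluating $w$ on it gives $v(s)+mf(v)+mc\ge0$, as required. The formula passes to finite maxima and to decreasing limits. If $\f=\f'$ on $\Xdiv$, it shows that $\f\le\f'_j$ for every member of an approximating net of $\f'$. Hence $\f\le\f'$, and we conclude by symmetry.
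\end{proof}

\subsection{The energy}
If $\cX$ determines $\f\in\cH$, set
\begin{equation}\label{eq:EMA}
\en(\f):=\frac{(L+D_\f)^{n+1}}{(n+1)V},\qquad
\MA(\f):=V^{-1}\sum_Zb_Z\big((L+D_\f)^n\cdot Z\big)\,\delta_{v_Z}.
\end{equation}
By the projection formula, these do not depend on $\cX$, and agree with the definitions in~\cite{BJ22}. The measure $\MA(\f)$ is a probability measure, and $\MA(0)=\delta_{\vtr}$.

The first formula defines a polynomial of degree at most $n+1$ on each finite dimensional subspace of the real span of $\PL$. By~\eqref{eq:Df}, its differential at $\f\in\cH$ is $f\mapsto\int f\MA(\f)$. Thus $\en$ is increasing on $\cH$, with $\en(0)=0$ and $\en(\f+c)=\en(\f)+c$.

For $\f\in\PSH$, put $\en(\f):=\inf\{\en(\p)\mid\f\le\p\in\cH\}$, and let $\cE^1:=\{\en>-\infty\}$. By Dini's lemma, $\en(\f_j)\to\en(\f)$ along any approximating net. Consequently, the supremum defining $\en^\vee(\mu)$ may be taken over $\cE^1$. For $\f\in\cE^1$ and $\mu\in\cM^1$, the quantities
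$$
\jj(\f):=\sup\f-\en(\f),\qquad \jj_\mu(\f):=\en^\vee(\mu)-\en(\f)+\int\f\,\mu
$$
are therefore finite and nonnegative. They are continuous along approximating nets, and unchanged when a constant is added to $\f$. A net $(\f_i)$ is \emph{maximizing} for $\mu$ if $\jj_\mu(\f_i)\to0$. Each $\mu\in\cM^1$ has a maximizing sequence in $\cH$.

A net converges \emph{strongly} in $\cE^1$ if it converges weakly and $\en$ converges to the energy of the limit. Strong convergence in $\cM^1$ is defined in the same way, using weak convergence of measures and $\en^\vee$. The map $\f\mapsto(\f-\sup\f,\sup\f)$ is a homeomorphism, so $\cE^1/\R$ is identified with $\cE^1_{\sup}:=\{\f\in\cE^1\mid\sup\f=0\}$.

\section{Concave transforms and strict concavity}\label{sec:concave}
The goal of this section is the following result.

\begin{thm}\label{thm:strict}
The energy is concave on the convex hull of $\cH$. Moreover, given $v\in\Xdiv$ and $C,\e>0$, there exists $\eta>0$ such that
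$$
\theta(\f,\f')\le\eta\ \Longrightarrow\ |\f(v)-\f'(v)|\le\e
$$
for all $\f,\f'\in\cH$ with $\sup\f=\sup\f'=0$ and $\jj(\f),\jj(\f')\le C$.
\end{thm}

\subsection{Concave transforms}
Fix a prime divisor $F$ on a normal projective birational model $Y\to X$. Choose a closed point $y_0\in F$ at which $Y$ and $F$ are smooth, and local coordinates $z_1,\dots,z_n$ at $y_0$ with $F=\{z_1=0\}$. For $s\in R_m\setminus\{0\}$, let $\nu(s)\in\N^n$ be the lexicographically smallest exponent in the expansion of $s$. Then $\nu(ss')=\nu(s)+\nu(s')$ and $\nu_1(s)=\ord_F(s)$. The Okounkov body $\D\subset\R^n$ is the closure of the set of all points $\nu(s)/m$.

Given $f\in\PL$, call $(s,\la)\in(R_m\setminus\{0\})\times\Q$ an \emph{$f$-admissible pair} if $\log|s|+\la\le mf$ on $\Xan$, and call $(\nu(s)/m,\la/m)$ an \emph{$f$-admissible point}. Multiplication of sections shows that these points are stable under rational convex combinations. Their closure is thus the subgraph of an upper semicontinuous concave function
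$$
G_f\colon\D\to[\inf f,f(\vtr)].
$$
This is the concave transform of the multiplicative, linearly bounded filtration
$$
\cF^\la R_m:=\{s\in R_m\mid\log|s|+\la\le mf\}.
$$

We use the following theorem~\cite[\S1.1 and Theorem~A]{BC11}: $\D$ is a convex body of volume $V/n!$, and the jumping numbers of $\cF$ on $R_m$, divided by $m$, equidistribute according to the law of $G_f$. For $f\ge0$, this gives
\begin{equation}\label{eq:BC}
\lim_{m\to\infty}m^{-n-1}\sum_{\la\in\N}\dim\cF^\la R_m=\int_\D G_f\,dx.
\end{equation}
The theorem requires the graded linear series $R=\bigoplus_mR_m$ on $Y$ to contain an ample series. This holds because $R\supset t\cdot\bigoplus_mH^0(Y,mL)$ for any nonzero section $t\in R_a$ lying in the conductor ideal of $X$.

Let $\ess(f)$ be the mean value of $G_f$ on $\D$. It is increasing in $f$, and $\ess(f+c)=\ess(f)+c$ for $c\in\Q$.

\begin{prop}\label{prop:G}
Let $f,f'\in\PL$ and $\f\in\cH$. Then:
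\begin{itemize}
\item[(i)] $2\,G_{(f+f')/2}\big(\tfrac12(x+x')\big)\ge G_f(x)+G_{f'}(x')$ for all $x,x'\in\D$;
\item[(ii)] $\f(c\ord_F)=\max_{x\in\D}\big(G_\f(x)-cx_1\big)$ for all $c\in\Q_{\ge0}$;
\item[(iii)] $\vol(L+D_f)=(n+1)V\ess(f)$ if $f\ge0$, and $\ess(\f)=\en(\f)$;
\item[(iv)] $\ess(f)=\sup\{\en(\p)\mid\p\in\cH,\ \p\le f\}$.
\end{itemize}
\end{prop}

By (ii), $\f(c\ord_F)\ge\sup\f-c\max_\D x_1$ for $\f\in\cH$, and hence for $\f\in\PSH$. Psh functions are therefore finite on $\Xdiv$.

\begin{proof}
If $(s,\la)$ is $f$-admissible of degree $m$ and $(s',\la')$ is $f'$-admissible of degree $m'$, then $(s^{m'}s'^m,m'\la+m\la')$ is $\frac12(f+f')$-admissible of degree $2mm'$. This proves (i).

A $\f$-admissible pair satisfies $\la-c\,\nu_1(s)\le m\f(c\ord_F)$, and equality holds for one of the pairs $(s_i,\la_i)$ in~\eqref{eq:FS}. This proves (ii).

Assume $f\ge0$, and take $m$ sufficiently divisible. The space $H^0(\cX,m(L+D_f))$ is the direct sum of its $\Gm$-weight spaces $W_\la\varpi^{-\la}$, $\la\in\N$. Since $\cX$ is normal,
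$$
W_\la=\{s\in H^0(X^\nu,mL)\mid v_Z(s)+mf(v_Z)\ge\la\text{ for all }Z\}.
$$
This space vanishes for $\la>mf(\vtr)$, and $W_\la\cap R_m=\cF^\la R_m$ by Lemma~\ref{lem:max}. As $R_m$ has codimension $O(m^{n-1})$ in $H^0(X^\nu,mL)$, we get
$$
h^0(\cX,m(L+D_f))=\sum_{\la\in\N}\dim\cF^\la R_m+O(m^n).
$$
The first part of (iii) now follows from~\eqref{eq:BC}. For the second, add a constant to $\f$ so that $\la_i\in\N$ in~\eqref{eq:FS}. Then $\f\ge0$, and the sections $s_i\varpi^{-\la_i}$ and $s_i$ generate $m(L+D_\f)$ on all of $\cX$. Hence $\vol(L+D_\f)=(L+D_\f)^{n+1}$.

In (iv), the inequality $\ge$ follows from (iii). Conversely, fix a rational $c\le\inf f$. An $f$-admissible pair $(s,\la)$ is also admissible for the function $\max\{m^{-1}(\log|s|+\la),c\}$, which lies in $\cH$ and is at most $f$. There are only countably many $f$-admissible points. Taking successive maxima, we obtain an increasing sequence $\p_j\le f$ in $\cH$ such that each of these points is $\p_j$-admissible for large $j$. The subgraph of $G_f$ is then the closure of that of $\sup_jG_{\p_j}$. The latter function is concave, hence continuous on the interior $\D^\circ$, so it equals $G_f$ there. By monotone convergence, $\en(\p_j)=\ess(\p_j)\to\ess(f)$.
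\end{proof}

\subsection{Proof of Theorem~\ref{thm:strict}}
By Proposition~\ref{prop:G}~(i) and (iii), we have $\theta\ge0$ on $\cH\times\cH$. As $\en$ is continuous on simplices, it is concave on the convex hull of $\cH$.

Now let $v=c\ord_F$, and construct $\D$ from this divisor $F$. Suppose the second assertion fails. We then have normalized sequences $\f_j,\f'_j$ with $\jj\le C$, such that $\theta(\f_j,\f'_j)\to0$ and $|\f_j(v)-\f'_j(v)|>\e$. The concave functions $g_j:=G_{\f_j}$ and $h_j:=G_{\f'_j}$ are nonpositive, with mean value at least $-C$. Their value at the center of a ball in $\D$ is at least their mean over the ball, so they are locally uniformly bounded on $\D^\circ$. After extraction, they converge locally uniformly on $\D^\circ$ to concave functions $g$ and $h$~\cite[Theorem~10.9]{Roc70}.

The function $r_j:=2G_{(\f_j+\f'_j)/2}-g_j-h_j$ is nonnegative, with mean value $2\theta(\f_j,\f'_j)$. After a further extraction, $r_j\to0$ almost everywhere. Whenever $x\pm y\in\D^\circ$, Proposition~\ref{prop:G}~(i) gives
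$$
g_j(x+y)+h_j(x-y)\le g_j(x)+h_j(x)+r_j(x).
$$
For almost every $x$, the function $y\mapsto g(x+y)+h(x-y)$ thus has a maximum at $y=0$. Hence $\nabla g=\nabla h$ almost everywhere. Since $g-h$ is locally Lipschitz, it is constant.

We claim that, for each linear form $\ell$,
\begin{equation}\label{eq:maxconv}
\max_\D(g_j-\ell)\to\sup_{\D^\circ}(g-\ell),
\end{equation}
and likewise for $h_j$. The lower limit is clearly at least the right-hand side. For the upper limit, fix $x_0\in\D^\circ$ and $t\in(0,1)$. The set $K_t:=(1-t)\D+tx_0$ is a compact subset of $\D^\circ$, and concavity gives
$$
(1-t)\max_\D(g_j-\ell)+t\,(g_j-\ell)(x_0)\le\max_{K_t}(g_j-\ell).
$$
Letting $j\to\infty$, then $t\to0$, proves the claim.

By Proposition~\ref{prop:G}~(ii), the case $\ell=0$ of~\eqref{eq:maxconv} yields $\sup g=\sup h=0$, so that $g=h$. The case $\ell=cx_1$ then shows that $\f_j(v)$ and $\f'_j(v)$ have the same finite limit, a contradiction. \qed

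\section{Estimates for Monge--Amp\`ere measures}\label{sec:estimates}
We first compare the measures of two Fubini--Study functions with each other, and then with a given measure of finite energy.

\subsection{Polynomial estimates}
The polynomials of degree at most $n+1$ on a standard simplex of dimension at most $3$ form a finite dimensional space. Their first and second derivatives are thus $\lesssim$ their sup norm.

\begin{lem}\label{lem:poly}
Let $\f,\f',\p\in\cH$. Then:
\begin{itemize}
\item[(i)] $2\theta(\f,0)\le\jj(\f)\lesssim\theta(\f,0)$;
\item[(ii)] if $\jj(\f),\jj(\f'),\jj(\p)\le C$, then
$$
\Big|\int\p\,\big(\MA(\f)-\MA(\f')\big)\Big|\lesssim\big(C\,\theta(\f,\f')\big)^{1/2}.
$$
\end{itemize}
\end{lem}
\begin{proof}
We may assume that the three functions have supremum $0$. Set $\f_t:=(1-t)\f+t\f'$. The polynomial
$$
p(t):=\en(\f_t)-(1-t)\en(\f)-t\en(\f')
$$
is concave on $[0,1]$ and vanishes at both ends. Hence $0\le p\le2p(\frac12)=2\theta(\f,\f')$, and so $|p'|,|p''|\lesssim\theta(\f,\f')$ on $[0,1]$. When $\f'=0$, we have $p'(1)=\en(\f)-\f(\vtr)=-\jj(\f)$ and $2p(\frac12)\le-\en(\f)=\jj(\f)$. This proves (i).

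Next consider $P(a,b,c):=\en(a\f+b\f'+c\p)$ on the simplex $a,b,c\ge0$, $a+b+c\le1$. It is concave, with values in $[-C,0]$, so $|\partial_c^2P|\lesssim C$. Its Hessian is negative semidefinite. At the point $(1-t,t,0)$, the Cauchy--Schwarz inequality thus gives
$$
|(\partial_b-\partial_a)\partial_cP|^2\le|\partial_c^2P|\cdot|p''(t)|\lesssim C\,\theta(\f,\f').
$$
Integrate over $t\in[0,1]$. Since $\partial_cP$ equals $\int\p\MA(\f)$ at $t=0$ and $\int\p\MA(\f')$ at $t=1$, this proves (ii).
\end{proof}

\subsection{A Siu-type inequality}
\begin{prop}\label{prop:siu}
For each $f\in\PL$ there is a constant $C_f$ such that
$$
\ess(\f+\e f)\ge\en(\f)+\e\int f\MA(\f)-C_f\,\e^2
$$
for all $\f\in\cH$ and all rational $\e\in(0,1]$.
\end{prop}
\begin{proof}
After subtracting a constant from $f$ and multiplying it by a positive integer, we may assume that $f<0$ and that $D:=-D_f$ is an effective Cartier divisor on some model. On that model, choose a line bundle $A$ such that $A$ and $A+D$ are globally generated, and $c>0$ such that $D\le c\,\cX_0$. These choices do not involve $\f$.

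Pull back these data to a model $\cX$ that also determines $\f$. Adding a constant to $\f$, we arrange that $\f+f\ge0$ and that $\cL:=L+D_\f$ is semiample. Let $m$ be sufficiently divisible, and set $j:=m\e$. For $0\le i<j$, the line bundle $jA+iD=(j-i)A+i(A+D)$ is globally generated. It therefore has a section that vanishes at no associated point of $D$, and multiplication by this section gives $h^0(D,m\cL-iD)\le h^0(D,m\cL+jA)$. Restricting to $D$ a total of $j$ times, we obtain
$$
h^0(\cX,m\cL-jD)\ge h^0(\cX,m\cL)-j\,h^0(D,m\cL+jA).
$$
By asymptotic Riemann--Roch for nef line bundles~\cite[Theorem~VI.2.15]{Kol96},
\begin{equation}\label{eq:siu}
\vol(\cL-\e D)\ge(\cL^{n+1})-(n+1)\,\e\,(\cL+\e A)^n\cdot D.
\end{equation}
The difference $(\cL+\e A)^n-\cL^n$ is a positive combination of products of nef classes, and $\cX_0$ is linearly equivalent to the fiber $X^\nu$ over $1$. Writing $A_1$ for the restriction of $A$ to that fiber, we get
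$$
\big((\cL+\e A)^n-\cL^n\big)\cdot D\le c\,\big((L+\e A_1)^n-(L^n)\big)\le VC_f\,\e,
$$
with $C_f$ independent of $\f$ and $\e$. Finally, $\cL^n\cdot D=-V\int f\MA(\f)$. It remains to divide~\eqref{eq:siu} by $(n+1)V$ and apply Proposition~\ref{prop:G}~(iii).
\end{proof}

\begin{cor}\label{cor:weak}
If a net $(\f_i)$ in $\cH$ is maximizing for $\mu\in\cM^1$, then $\MA(\f_i)\to\mu$ weakly.
\end{cor}
\begin{proof}
By Proposition~\ref{prop:G}~(iv), $\ess(g)-\int g\,\mu\le\en^\vee(\mu)$ for all $g\in\PL$. Taking $g=\f_i+\e f$ and using Proposition~\ref{prop:siu}, we find
$$
\int f\,\big(\MA(\f_i)-\mu\big)\le\e^{-1}\jj_\mu(\f_i)+C_f\,\e.
$$
Pass to the limit in $i$, then let $\e\to0$. The result follows, since this applies to $\pm f$ and $\PL$ is dense.
\end{proof}

\section{The Monge--Amp\`ere operator on $\cE^1$}\label{sec:MA}
The rest of the argument, up to surjectivity, is formal. For $\mu\in\cM^1$ and $\f,\f'\in\cH$, the inequality $\jj_\mu(\frac12(\f+\f'))\ge0$ reads
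\begin{equation}\label{eq:theta}
2\theta(\f,\f')\le\jj_\mu(\f)+\jj_\mu(\f').
\end{equation}
Taking $\f'=0$ and using Lemma~\ref{lem:poly}~(i), we get
\begin{equation}\label{eq:Jbound}
\jj(\f)\lesssim\jj_\mu(\f)+\en^\vee(\mu),
\end{equation}
which extends to $\f\in\cE^1$ by approximation. In particular, $\jj$ is eventually bounded along maximizing nets.

\subsection{Extending the operator}
\begin{prop}\label{prop:ext}
For each $\f\in\cE^1$ there is a unique $\mu\in\cM^1$ with $\jj_\mu(\f)=0$. It is the weak limit of $\MA(\f_j)$ for any approximating net $(\f_j)$.
\end{prop}
We denote this measure by $\MA(\f)$. For $\f\in\cH$, a constant net shows that this agrees with~\eqref{eq:EMA}.

\begin{proof}
If $\jj_\mu(\f)=0$, every approximating net is maximizing for $\mu$. Corollary~\ref{cor:weak} thus gives uniqueness and the last assertion.

For existence, choose an approximating net such that $\jj(\f_j)\le C$ and $\mu_j:=\MA(\f_j)$ converges weakly to a probability measure $\mu$. This is possible after passing to a subnet. By monotonicity of the energy, $\theta(\f_j,\f_l)\le\en(\f_i)-\en(\f)$ for $j,l\ge i$. Apply Lemma~\ref{lem:poly}~(ii) to the pair $(\f_j,\f_l)$ with $\p=\f_j$, and pass to the limit in $l$. This shows that $\int\f_j\,(\mu_j-\mu)\to0$, and hence $\int\f_j\,\mu_j\to\int\f\,\mu$. The same lemma for the pair $(\f_j,0)$ gives $|\int\f_j\,\mu_j-\sup\f_j|\lesssim C$, so the limit is finite.

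By concavity, every $\p\in\cH$ satisfies
$$
\en(\p)-\int\p\,\mu_j\le\en(\f_j)-\int\f_j\,\mu_j.
$$
In the limit, we obtain $\en^\vee(\mu)\le\en(\f)-\int\f\,\mu$. Thus $\mu\in\cM^1$ and $\jj_\mu(\f)=0$.
\end{proof}

\subsection{Strong convergence}
\begin{thm}\label{thm:equiv}
Let $\mu\in\cM^1$, and let $(\f_i)$ be a net in $\cE^1_{\sup}$. The following are equivalent:
\begin{itemize}
\item[(i)] $(\f_i)$ is maximizing for $\mu$;
\item[(ii)] $\MA(\f_i)\to\mu$ strongly.
\end{itemize}
If $\mu=\MA(\f)$ with $\f\in\cE^1_{\sup}$, they are also equivalent to:
\begin{itemize}
\item[(iii)] $\f_i\to\f$ strongly.
\end{itemize}
\end{thm}

We first transfer the estimates on $\cH$ to $\cE^1$.

\begin{lem}\label{lem:E1}
Let $\mu\in\cM^1$ and $C>0$.
\begin{itemize}
\item[(i)] If $\f,\p\in\cE^1$ and $\jj(\p),\jj_\mu(\f),\en^\vee(\mu)<C$, then
$$
\Big|\int\p\,\big(\MA(\f)-\mu\big)\Big|\lesssim\big(C\jj_\mu(\f)\big)^{1/2}.
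$$
\item[(ii)] The function $\p\mapsto\int\p\,\mu$ is weakly continuous on $\{\jj<C\}\subset\cE^1$.
\item[(iii)] Given $v\in\Xdiv$ and $\e>0$, there exists $\eta>0$ such that $|\f(v)-\f'(v)|\le\e$ for all $\f,\f'\in\cE^1_{\sup}$ with $\jj_\mu(\f),\jj_\mu(\f')<\eta$.
\end{itemize}
\end{lem}
\begin{proof}
Let $(\rho_l)$ be a maximizing sequence for $\mu$ in $\cH$. In (i), we may assume $\p\in\cH$, by approximation. Let $(\f_j)$ be an approximating net of $\f$. By~\eqref{eq:Jbound}, we eventually have $\jj(\f_j),\jj(\rho_l)\lesssim C$. Lemma~\ref{lem:poly}~(ii) and~\eqref{eq:theta} give
$$
\Big|\int\p\,\big(\MA(\f_j)-\MA(\rho_l)\big)\Big|^2\lesssim C\big(\jj_\mu(\f_j)+\jj_\mu(\rho_l)\big).
$$
We pass to the limit using Proposition~\ref{prop:ext} and Corollary~\ref{cor:weak}.

By (i), the function in (ii) is the uniform limit on $\{\jj<C\}$ of the functions $\p\mapsto\int\p\MA(\rho_l)$. These are weakly continuous, since $\MA(\rho_l)$ has finite support in $\Xdiv$.

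For $\f,\f'\in\cH$, (iii) follows from Theorem~\ref{thm:strict}, \eqref{eq:theta} and~\eqref{eq:Jbound}. The general case follows by taking approximating nets and subtracting from each member its supremum.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equiv}]
Set $\mu_i:=\MA(\f_i)$. Since $\jj_{\mu_i}(\f_i)=0$, we have
\begin{equation}\label{eq:id1}
\jj_\mu(\f_i)=\en^\vee(\mu)-\en^\vee(\mu_i)+\int\f_i\,(\mu-\mu_i).
\end{equation}
Each of (i), (ii) and (iii) implies that $\jj(\f_i)$ is eventually bounded. For (i) and (ii), apply~\eqref{eq:Jbound} to $\mu$ and to $\mu_i$, respectively. For (iii), note that $\jj(\f_i)=-\en(\f_i)$.

Assume (i). Lemma~\ref{lem:E1}~(i) with $\p\in\cH$ shows that $\mu_i\to\mu$ weakly. With $\p=\f_i$, it shows that the integral in~\eqref{eq:id1} tends to $0$. Hence $\en^\vee(\mu_i)\to\en^\vee(\mu)$, which proves (ii).

Assume (ii), and fix $C>1$ that is eventually larger than $\jj(\f_i)$, $\en^\vee(\mu_i)$ and $\en^\vee(\mu)$. Given $\e\in(0,1)$, pick $\rho\in\cH$ with $\jj_\mu(\rho)<\e$. Strong convergence gives $\jj_{\mu_i}(\rho)<\e$ eventually. Comparing both $\mu$ and $\mu_i$ with $\MA(\rho)$ by Lemma~\ref{lem:E1}~(i), we get $|\int\f_i\,(\mu-\mu_i)|\lesssim(C\e)^{1/2}$ eventually. By~\eqref{eq:id1}, this proves (i).

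Finally, let $\mu=\MA(\f)$, so that
\begin{equation}\label{eq:id2}
\jj_\mu(\f_i)=\en(\f)-\en(\f_i)+\int(\f_i-\f)\,\mu.
\end{equation}
Each of (i) and (iii) implies that $\f_i\to\f$ weakly; for (i), this is Lemma~\ref{lem:E1}~(iii). The integral in~\eqref{eq:id2} then tends to $0$, by Lemma~\ref{lem:E1}~(ii). Thus $\jj_\mu(\f_i)\to0$ if and only if $\en(\f_i)\to\en(\f)$.
\end{proof}

\begin{proof}[Proof of Theorem~A, except surjectivity]
The map $\MA$ is invariant under addition of constants, and it is continuous by (iii)$\Rightarrow$(ii). It is the only continuous extension, because approximating nets converge strongly and $\cM^1$ is Hausdorff.

If $\f,\f'\in\cE^1_{\sup}$ have the same measure, then (ii)$\Rightarrow$(iii) for a constant net gives $\f=\f'$ on $\Xdiv$, and hence everywhere by Lemma~\ref{lem:max}. The same implication shows that the inverse of $\MA$ is continuous on its image. The image is dense by (i)$\Rightarrow$(ii), since each $\mu\in\cM^1$ has a maximizing sequence.
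\end{proof}

\section{Existence of solutions}\label{sec:exist}
Throughout this section, $X$ is \textbf{smooth}. Surjectivity will follow from the next result.

\begin{prop}\label{prop:limsup}
Let $(\f_i)$ be a sequence in $\cH$ with $\sup\f_i=0$. Then there exists $\f\in\PSH$ such that $\f=\limsup_i\f_i$ on $\Xdiv$ and $\en(\f)\ge\limsup_i\en(\f_i)$.
\end{prop}

\subsection{Multiplier and test ideals}
For an effective $\Q$-divisor $B$ on $X$, let $\cJ(B)$ be its multiplier ideal if $\charac k=0$, and its test ideal otherwise.

\begin{lem}\label{lem:mult}
These ideals have the following properties:
\begin{itemize}
\item[(i)] $\cJ(lB)\subset\cJ(B)^l$ for $l\ge1$, and $\cJ(B)=\cO_X(-B)$ if $B$ is integral;
\item[(ii)] for each $v\in\Xdiv$ there is a constant $A_v$ such that $v(\cJ(B))\ge v(B)-A_v$ for all $B$;
\item[(iii)] there is an ample line bundle $A$ such that $N\otimes\cJ(B)$ is globally generated whenever $N$ is a line bundle and $N-A-B$ is ample.
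\end{itemize}
\end{lem}
\begin{proof}
Choose $H$ very ample such that $A:=K_X+nH$ is ample. In characteristic zero, the inclusion in (i) is the subadditivity theorem, and (iii) is the usual consequence of Nadel vanishing~\cite[Theorem~9.5.20, Proposition~9.4.26]{Laz04}. The other assertions are immediate from the definition.

Assume $\charac k=p>0$, and write $B=cB'$ with $B'$ integral. For $q=p^e$ large, $\cJ(B)\otimes\om_X$ is the image of $\Fr^e_*\big(\om_X(-\lceil cq\rceil B')\big)$ under the trace map $\Tr^e\colon\Fr^e_*\om_X\to\om_X$ of Frobenius~\cite[\S3]{Mus13}. This gives the equality in (i). The inclusion is subadditivity~\cite[Proposition~2.11]{BMS08}.

For (ii), it suffices to treat $v=\ord_F$. The trace is defined intrinsically on rational $n$-forms, and preserves the forms that are regular at the generic point of $F$. Let $z$ be a uniformizer at $F$, let $\alpha$ generate $\om_X$ near the center of $v$, and set $l:=\lfloor v(B)\rfloor$. If $g$ is a local section of $\cO_X(-\lceil cq\rceil B')$, then $z^{-ql}g\alpha$ is regular at $F$. Hence $\Tr^e(g\alpha)=z^l\Tr^e(z^{-ql}g\alpha)$ vanishes to order at least $l$. Thus (ii) holds with $A_v=1+\ord_F(\alpha)$.

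For (iii), note that $N\otimes\cJ(B)$ is a quotient of $\Fr^e_*\cO_X\big(K_X+q(N-K_X)-\lceil cq\rceil B'\big)$. For $1\le i\le n$, the $i$-th cohomology of this sheaf twisted by $-iH$ is
$$
H^i\big(X,\,K_X+q(N-K_X-iH)-\lceil cq\rceil B'\big).
$$
It vanishes for large $q$ by Serre's theorem, because $N-K_X-iH-B$ is ample and $\lceil cq\rceil-cq$ takes finitely many values. The sheaf is therefore $0$-regular, and hence globally generated.
\end{proof}

Applying (i) with $lB$ integral, we also get
\begin{equation}\label{eq:lower}
v(\cJ(B))\le v(B)\quad\text{for all }v\in\Xan.
\end{equation}

\subsection{Construction of the solution}
\begin{proof}[Proof of Proposition~\ref{prop:limsup}]
By~\eqref{eq:FS}, we can write $\f_i(v)=\max_{(B,\la)\in T_i}\{\la-v(B)\}$, where $T_i$ is a finite set of pairs consisting of an effective $\Q$-divisor $B\sim_\Q L$ and a number $\la\le0$. For $m\ge1$, set
$$
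U_m(v):=\sup_{i\ge m}\ \max_{(B,\la)\in T_i}\big\{\lceil m\la\rceil-v(\cJ(mB))\big\}\le0.
$$
By~\eqref{eq:lower} and Lemma~\ref{lem:mult}, we have
\begin{equation}\label{eq:U}
m\sup_{i\ge m}\f_i\le U_m,\qquad U_{2m}\le2U_m,\qquad U_m(v)\le m\sup_{i\ge m}\f_i(v)+A_v+1,
\end{equation}
the first two on $\Xan$ and the last for $v\in\Xdiv$.

Choose $a\in\N$ such that $aL-A$ is ample. We claim that $u_m:=U_m/(m+a)$ lies in $\cH$. For $d\in\N$, let $W_d\subset R_{m+a}$ be the sum of the spaces $H^0(X,(m+a)L\otimes\cJ(mB))$ over all $(B,\la)\in\bigcup_{i\ge m}T_i$ with $\lceil m\la\rceil\ge-d$. By Lemma~\ref{lem:mult}~(iii) and the ultrametric inequality,
$$
U_m=\sup_{d\in\N}\ \max_{s\in W_d}\{\log|s|-d\}.
$$
The increasing sequence of subspaces $W_d$ is stationary, and each inner maximum can be taken over a basis. So finitely many sections suffice. They have no common zero, because $U_m\ge m\f_m$ is finite everywhere. This proves the claim.

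All the functions involved are nonpositive, so~\eqref{eq:U} gives $u_{2m}\le u_m$, and $u_m\ge\f_i$ for $i\ge m$. In particular, $u_m(\vtr)=0$. The sequence $(u_{2^j})$ thus decreases to some $\f\in\PSH$, and $\en(\f)=\lim_j\en(u_{2^j})\ge\limsup_i\en(\f_i)$. By~\eqref{eq:U} again, $\f=\limsup_i\f_i$ on $\Xdiv$.
\end{proof}

\begin{proof}[End of the proof of Theorem~A]
Let $\mu\in\cM^1$, and choose a maximizing sequence $(\f_i)$ in $\cH$ with $\sup\f_i=0$. By~\eqref{eq:Jbound}, its energy is bounded. By Lemma~\ref{lem:E1}~(iii), $(\f_i(v))$ is a Cauchy sequence for each $v\in\Xdiv$. The function $\f$ given by Proposition~\ref{prop:limsup} therefore lies in $\cE^1$, and is the weak limit of $(\f_i)$. By Lemma~\ref{lem:E1}~(ii), $\int\f_i\,\mu\to\int\f\,\mu$. Hence $\jj_\mu(\f)\le\lim_i\jj_\mu(\f_i)=0$, that is, $\MA(\f)=\mu$.
\end{proof}

\section{Real ample classes}\label{sec:real}
Theorem~A extends to ample $\Q$-line bundles by scaling. Here we check that it holds for any ample class $\om\in N^1(X)_\R$.

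Write $\alpha<\beta$ when $\beta-\alpha$ is ample, and let $\cH(\om)$ be the union of the sets $\cH(L)$ over all ample $\Q$-line bundles $L<\om$. Define $\en$ and $\MA$ on $\cH(\om)$ by~\eqref{eq:EMA}, with $\om$ in place of $L$, and then $\PSH$, $\cE^1$ and $\cM^1$ as before. These are the spaces of~\cite{BJ22}, by Theorem~4.15 there, which we quote only to match the definitions.

Pick ample $\Q$-line bundles $L_1<L_2<\cdots$ converging to $\om$. If $L<L'$, multiplying by generating sections of a multiple of $L'-L$ shows that $\cH(L)\subset\cH(L')$. Hence $\cH(\om)=\bigcup_j\cH(L_j)$ has the stability properties listed in~\S\ref{sec:setup}, and spans the same space $\PL$. Multiplying by one such section that does not vanish at $y_0$ shows that every $f$-admissible point for $L$ is also one for $L'$.

Define $\D$ and $G_f$ using the admissible points of all the $L_j$. Then $\D$ is bounded, since $\om<L'$ for some $L'$, and it is the closure of the increasing union of the bodies of the $L_j$. As in the proof of Proposition~\ref{prop:G}~(iv), $G_f$ is the increasing limit on $\D^\circ$ of the concave transforms for the $L_j$. Thus $\ess(f)$ is the limit of the corresponding mean values.

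Intersection numbers depend continuously on the class. It follows that $\ess=\en$ on $\cH(\om)$, and that Proposition~\ref{prop:siu} holds for $\om$, its constant being bounded in $j$. The proofs of Proposition~\ref{prop:G}~(i), (ii), (iv), Theorem~\ref{thm:strict}, Lemma~\ref{lem:poly}, Corollary~\ref{cor:weak} and the results of~\S\ref{sec:MA} now apply unchanged.

In Proposition~\ref{prop:limsup}, the divisors $B$ satisfy $B<\om$. The classes of line bundles form a lattice in $N^1(X)_\R$. We can therefore choose $a$ such that, for every $m$, some line bundle $N_m$ satisfies $m\om+A<N_m<(m+a)\om$. Using $N_m$ in place of $(m+a)L$ gives $u_m\in\cH(N_m/(m+a))\subset\cH(\om)$, and the rest of~\S\ref{sec:exist} is unchanged.

\begin{thebibliography}{GJKM19}

\bibitem[BBGZ13]{BBGZ13} R.~Berman, S.~Boucksom, V.~Guedj and A.~Zeriahi.
\emph{A variational approach to complex Monge--Amp\`ere equations}. Publ. Math. IH\'ES \textbf{117} (2013).

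\bibitem[BMS08]{BMS08} M.~Blickle, M.~Musta\c{t}\u{a} and K.~Smith.
\emph{Discreteness and rationality of $F$-thresholds}. Michigan Math. J. \textbf{57} (2008).

\bibitem[B{\l}o03]{Blo03} Z.~B{\l}ocki.
\emph{Uniqueness and stability for the complex Monge--Amp\`ere equation on compact K\"ahler manifolds}. Indiana Univ. Math. J. \textbf{52} (2003).

\bibitem[BC11]{BC11} S.~Boucksom and H.~Chen.
\emph{Okounkov bodies of filtered linear series}. Compos. Math. \textbf{147} (2011); arXiv:0911.2923.

\bibitem[BE21]{BE21} S.~Boucksom and D.~Eriksson.
\emph{Spaces of norms, determinant of cohomology and Fekete points in non-Archimedean geometry}. Adv. Math. \textbf{378} (2021).

\bibitem[BFJ15]{BFJ15} S.~Boucksom, C.~Favre and M.~Jonsson.
\emph{Solution to a non-Archimedean Monge--Amp\`ere equation}. J. Amer. Math. Soc. \textbf{28} (2015).

\bibitem[BFJ16]{BFJ16} S.~Boucksom, C.~Favre and M.~Jonsson.
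\emph{Singular semipositive metrics in non-Archimedean geometry}. J. Algebraic Geom. \textbf{25} (2016).

\bibitem[BGM22]{BGM22} S.~Boucksom, W.~Gubler and F.~Martin.
\emph{Differentiability of relative volumes over an arbitrary non-Archimedean field}. Int. Math. Res. Not. (2022); arXiv:2004.03847.

\bibitem[BHJ17]{BHJ17} S.~Boucksom, T.~Hisamoto and M.~Jonsson.
\emph{Uniform K-stability, Duistermaat--Heckman measures and singularities of pairs}. Ann. Inst. Fourier \textbf{67} (2017).

\bibitem[BJ22]{BJ22} S.~Boucksom and M.~Jonsson.
\emph{Global pluripotential theory over a trivially valued field}. Ann. Fac. Sci. Toulouse Math. \textbf{31} (2022); arXiv:1801.08229.

\bibitem[BJ23]{BJ23} S.~Boucksom and M.~Jonsson.
\emph{Measures of finite energy in pluripotential theory: a synthetic approach}. arXiv:2307.01697.

\bibitem[Dem92]{Dem92} J.-P.~Demailly.
\emph{Regularization of closed positive currents and intersection theory}. J. Algebraic Geom. \textbf{1} (1992).

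\bibitem[FHX26]{FHX26} Y.~Fang, J.~Han and M.~Xia.
\emph{The envelope property for unibranch projective varieties}. arXiv:2611.26301.

\bibitem[Fol99]{Fol99} G.~Folland.
\emph{Real analysis}. Second edition, Wiley, 1999.

\bibitem[GJKM19]{GJKM19} W.~Gubler, P.~Jell, K.~K\"unnemann and F.~Martin.
\emph{Continuity of plurisubharmonic envelopes in non-Archimedean geometry and test ideals}. Ann. Inst. Fourier \textbf{69} (2019).

\bibitem[Kol96]{Kol96} J.~Koll\'ar.
\emph{Rational curves on algebraic varieties}. Springer, 1996.

\bibitem[Laz04]{Laz04} R.~Lazarsfeld.
\emph{Positivity in algebraic geometry II}. Springer, 2004.

\bibitem[LM09]{LM09} R.~Lazarsfeld and M.~Musta\c{t}\u{a}.
\emph{Convex bodies associated to linear series}. Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{42} (2009).

\bibitem[Mus13]{Mus13} M.~Musta\c{t}\u{a}.
\emph{The non-nef locus in positive characteristic}. Clay Math. Proc. \textbf{18} (2013); arXiv:1109.3825.

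\bibitem[RW26]{RW26} R.~Reboulet and Y.~Wu.
\emph{Quasimonomial Monge--Amp\`ere equations for big classes}. arXiv:2611.24589.

\bibitem[Roc70]{Roc70} R.~T.~Rockafellar.
\emph{Convex analysis}. Princeton University Press, 1970.

\bibitem[WN12]{WN12} D.~Witt Nystr\"om.
\emph{Test configurations and Okounkov bodies}. Compos. Math. \textbf{148} (2012).

\bibitem[Wu26]{Wu26} L.~Wu.
\emph{On the local theory of non-archimedean psh functions}. arXiv:2609.27610.

\bibitem[Yua08]{Yua08} X.~Yuan.
\emph{Big line bundles over arithmetic varieties}. Invent. Math. \textbf{173} (2008).

\bibitem[Yua09]{Yua09} X.~Yuan.
\emph{On volumes of arithmetic line bundles}. Compos. Math. \textbf{145} (2009).

\end{thebibliography}

\end{document}
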